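\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sO}{\mathsf{O}}
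\newcommand{\sI}{\mathsf{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\git}{/\!\!/}
\newcommand{\red}{/\!\!/\!\!/}

\begin{document}

\title{On the singularities of minimal models for imprimitive symplectic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G<\Sp(V)$ be a symplectically irreducible and imprimitive symplectic reflection group. Bellamy and Schedler, and then Yamagishi, decided when a $\Q$-factorial terminalization of $V/G$ is smooth. We determine its singularities, with no group excluded. For $\dim V\ge 6$ they are finite quotients of products of slices in universal covers of rectangular nilpotent orbits. For $\dim V=4$ we list every singular point, with multiplicity. As a consequence, we classify the imprimitive four-dimensional quotients whose terminalizations are orbifolds.
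\end{abstract}
\maketitle

\section{Introduction}

The quotient of a symplectic vector space $V$ by a finite group $G<\Sp(V)$ always has a \emph{minimal model} \cite{BCHM}. This is a projective crepant birational morphism $Y\to V/G$ with $Y$ terminal and $\Q$-factorial. By work of Namikawa, the singularities of $Y$ depend only on $G$, and $V/G$ has a projective symplectic resolution exactly when there are none.

Bellamy and Schedler \cite{BS} decided when this happens for symplectically imprimitive groups, apart from the groups $K\rtimes S_2$ in dimension four. Those were settled by Yamagishi \cite{Yam}. For primitive groups, see \cite{BST1,BST2}. The answer is nearly always negative, and the proofs stop once a singular point is detected. In this paper we find all the singularities of $Y$, for every imprimitive group.

The closest earlier results concern two special cases. For dihedral groups, Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers \cite{BBFJLS} found the isolated singularities $\cY(d)$ that appear below. They identified these with slices in a cover of the nilpotent cone, and proposed the study of the other groups $G(m,p,n)$. For wreath products, Bellamy, Maksimau and Schedler \cite{BMS} described the singularities of the Calogero--Moser spaces at all parameters.

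Throughout, $G$ is a symplectically irreducible and imprimitive symplectic reflection group. By \cite[Theorems 2.2 and 2.9]{Coh}, $G$ is built from a finite group $K<\SL_2(\C)$ and a normal subgroup $H$. Put $\Gamma=K/H$, and let $\sS$ be the minimal resolution of $\C^2/H$. We write $\mu_m$ for the group of $m$-th roots of unity and $\sD_N$ for the binary dihedral group of order $4N$. The binary polyhedral groups are $\sT,\sO,\sI$.

\subsection{} If $\dim V=2n\ge6$, then $\Gamma$ is abelian and $G=G_n(K,H)$ is the kernel of the natural map $K\wr S_n\to\Gamma$. Let $p_1,\dots,p_t$ be the singular points of $\sS/\Gamma$. The stabilizer $\Gamma_i<\Gamma$ of a point over $p_i$ is cyclic, of order $m_i$ say. We identify it with $\mu_{m_i}$ by either of its characters on the tangent plane. These groups are listed in \S\ref{ss:fixed}.

Call $v\in\Z^m$ \emph{dominant} if $v_1\ge\dots\ge v_m$ and $\sum v_j=0$, and put $|v|^2=\sum v_j^2$. For dominant $v\neq0$, let $k=-v_m$, and let $\lambda$ be the partition of $mk$ with columns $v_j+k$. Let $N_m(v)$ be the Slodowy slice, at a point of Jordan type $\lambda$, in the closure of the nilpotent orbit of type $(m^k)$. It is a cone of dimension $|v|^2$. The universal cover of the orbit induces a $\mu_m$-cover $\Sigma_m(v)\to N_m(v)$; see \S\ref{ss:covers}.

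\begin{theorem}\label{t:high}
Let $n\ge3$. The analytic germs of a minimal model of $\C^{2n}/G_n(K,H)$ are exactly the germs at the vertex of the cones
\[
\C^{2n-\sum|v^i|^2}\times\Big(\prod_{i\in I}\Sigma_{m_i}(v^i)\Big)\Big/B_I,
\qquad B_I=\ker\Big(\prod_{i\in I}\Gamma_i\to\Gamma\Big).
\]
Here $I$ runs over the subsets of $\{1,\dots,t\}$, and the $v^i\in\Z^{m_i}$ run over the nonzero dominant vectors with $\sum_{i\in I}|v^i|^2\le2n$.
\end{theorem}

\subsection{} If $\dim V=4$, then $G=G(K,H,\alpha)$ for an automorphism $\alpha$ of $\Gamma$ with $\alpha^2=1$, and $Y$ has finitely many singular points. We record them as a formal sum of varieties. Each variety stands for its own singular points, so a smooth or empty one contributes nothing.

Let $T<\SL_2$ be a maximal torus and $N$ its normalizer. Let $\sV_j$ be the irreducible $\SL_2$-module of dimension $j+1$, and $\sU_j$ the irreducible $N$-module with weights $\pm j$. Hamiltonian reduction at zero is denoted $\red$. The varieties we need are the following.
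\begin{itemize}
\item $\sC_f(i,j)$ is the quotient of $\C^4$ by $\mu_f$ acting with weights $(i,-i,j,-j)$, and $\sC_f=\sC_f(1,1)$.
\item $\cY(d)$, for $d\ge2$, is the fourfold \eqref{e:Yd}. It has commuting actions of $\SL_2$ and of an involution $\tau$.
\item $\cD(d)$ is empty for $d\le2$. For $d\ge3$ it is $\cY(d)$ if $d$ is odd, and $\cY(d/2)/\tau$ if $d$ is even.
\item $\cR(k,l)=\cR(l,k)$ is $(\cD(k)\times\cD(l)\times\sV_1)\red\SL_2$, for coprime $k,l\ge3$. We also put $\cR(k,1)=2\,\cD(k)$ and $\cR(k,2)=\cD(k)$.
\end{itemize}
Let $\epsilon(d)$ be $1$ for $d$ odd and $2$ for $d$ even. With $\mu_f$ acting through $T$, put
\begin{align*}
\Lambda(d,f)&=2\epsilon(d)\,\sC_f(2,d)+\cD(d)/\mu_f,\\
\Lambda^{=}(d,f)&=2\,\sC_f(2,d)+\cY(d)/\mu_f,\\
\Theta(k,l)&=\epsilon(k)\,\sC_l(1,k)+\epsilon(l)\,\sC_k(1,l)+\cR(k,l).
\end{align*}
When $K$ is binary dihedral and $H=\mu_h$ is cyclic, $G$ is one of the groups $G[a,b,h]$ of \S\ref{ss:abh}. For these, $\gcd(a,b)\le2$ and $a\equiv b \pmod 2$, and $a,b$ are even if $h$ is odd. Put $\ell=\operatorname{lcm}(a,b)$, and choose $r$ congruent to $-1$ modulo $a$ and to $1$ modulo $b$.

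\begin{theorem}\label{t:four}
Let $G=G(K,H,\alpha)<\Sp_4(\C)$. If $H=K$, a minimal model of $\C^4/G$ is smooth. Otherwise its singular points are as follows.
\begin{enumerate}
\item If $K$ is cyclic, so that $G=G(ph,p,2)$ with $h=|H|$, they are $\binom h2\sC_p+h\,\cD(p)$.
\item If $(K,H)=(\sD_{2m},\sD_m)$ with $m\geq 2$, they are $\binom{m+1}2\sC_2$.
\item If $G=G[a,b,h]$ with $h$ even, they are
\[
\tfrac{h(h-2)}4\,\sC_\ell(1,r)+\tfrac h2\big(\Lambda(a,b)+\Lambda(b,a)\big),
\]
together with one $\sC_2$ if $a$ and $b$ are odd. If $h$ is odd, they are
\[
\tfrac{(h-1)^2}4\,\sC_\ell(1,r)+\tfrac{h-1}2\big(\Lambda'(a,b)+\Lambda'(b,a)\big)+\Theta(a/2,b/2),
\]
where $\Lambda'(d,f)$ is $\Lambda^=(d,f)$ if $d\equiv2\pmod4$ and is $\Lambda(d,f)$ otherwise.
\item If $K$ is $\sT$, $\sO$ or $\sI$, they are given by Table \ref{tab}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The exceptional cases. For $H=1$ the group is labelled by the root system $\Phi$ of \S\ref{ss:roots}. In the row $H_3$, the group $\mu_2$ acts by $-1$ on $\sV_5$ only.}\label{tab}
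\begin{tabular}{ll|ll}
\hline
$(K,H)$ & singular points & $\Phi$ & singular points\\ \hline
$(\sT,\sD_2)$ & $\sC_3$ & $A_3$ & $(\sU_3\oplus\sU_1^2)\red N$\\
$(\sO,\sT)$ & $3\sC_2$ & $B_3$ & $\sV_1^2/\sD_3$\\
$(\sO,\sD_2)$ & $3\sC_2+2\sC_3$ & $H_3$ & $2\cY(5)+(\sV_5\oplus\sV_1^2)\red(\SL_2\times\mu_2)$\\
$(\sT,\mu_2)$ & $\sC_3+\sC_4$ & $A_4$ & $\sC_3+(\sU_5\oplus\sU_1^2)\red N$\\
$(\sO,\mu_2)$ & $4\sC_2+2\sC_3$ & $A_3\times A_1$ & $\sC_3+\sC_4$\\
$(\sI,\mu_2)$, $\alpha$ inner & $2\sC_3+2\sC_5(1,2)+\cY(5)$ &&\\
$(\sI,\mu_2)$, $\alpha$ outer & $2\sC_3+\sC_4+\sC_5(1,2)$ &&\\ \hline
\end{tabular}
\end{table}

The first part of the next corollary recovers the main theorem of \cite{BS} and its completion in \cite{Yam}. The two symmetric groups appear because they have imprimitive presentations.

\begin{corollary}\label{c:main}
\begin{enumerate}
\item $Y$ is smooth if and only if $G$ is conjugate to $K\wr S_n$, to $Q_8\times_{\Z/2}D_8$, to $S_3=G(3,3,2)$ or to $S_4=G(2,2,3)$.
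\item Let $\dim V=4$. Then $Y$ has only quotient singularities if and only if $G$ is one of the following:
\begin{itemize}
\item a group with $|\Gamma|\le2$, or $G(ph,p,2)$ with $p\in\{3,4,6\}$;
\item $G[a,b,h]$ with $h$ even and $a,b\in\{1,2,3,4,6\}$, or with $h$ odd and $a,b\in\{2,4\}$;
\item $G[a,b,1]$ with $\{a,b\}$ equal to $\{2,6\}$, $\{2,8\}$, $\{2,12\}$ or $\{4,6\}$;
\item a group of Table \ref{tab} other than $A_3$, $H_3$, $A_4$ and $(\sI,\mu_2)$ with $\alpha$ inner.
\end{itemize}
\end{enumerate}
\end{corollary}

\subsection{} Let $\mathsf Z_c(G)$ be the centre of the symplectic reflection algebra at $t=0$ \cite{EG}. By Corollary \ref{c:transfer}, both theorems also describe the singularities of the Calogero--Moser space $\Spec\mathsf Z_c(G)$ for generic $c$.

We also show that, for odd coprime $k,l\ge3$, the cone $\cR(k,l)$ is an isolated $\Q$-factorial symplectic singularity with trivial local fundamental group. Beauville \cite{Bea} asked for isolated symplectic singularities with trivial local fundamental group. Other examples are known, such as those of \cite{BBFJLS}, and we do not claim that these cones are new as abstract singularities.

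\subsection{} Section \ref{s:models} contains the general tools, Section \ref{s:groups} the groups, and Section \ref{s:dihedral} the local models. In Section \ref{s:H} we treat dimension four with $H\ne1$, following the idea of \cite{BS} of working on $\sS\times\sS$. That surface gives no information when $H=1$. So in Section \ref{s:H1} we write $V/G$ as a reduction by $\SL_2$ and deform it. This is the classical form of the Dunkl angular momentum construction of \cite{FH,BFH}. Section \ref{s:high} treats dimension at least six, using quiver varieties. The proofs are assembled in Section \ref{s:proofs}, and Section \ref{s:questions} lists some questions.

\section{Minimal models and Poisson deformations}\label{s:models}

\subsection{} In this section $G<\Sp(V)$ is any finite group. The crepant exceptional divisors over $V/G$ correspond to the conjugacy classes of symplectic reflections, and they are given by monomial valuations \cite{IR}. A variety with symplectic singularities has a stratification by even-dimensional symplectic leaves \cite{Kal}. It is terminal if and only if it is smooth in codimension two \cite{Nam01}.

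The following theorem is due to Namikawa \cite{Nam08,Nam11}; see also \cite[\S2]{Los22}. The assertions about $\dim\fP$ and $\mathsf Z_c$ are in \cite{Bel16}.

\begin{theorem}\label{t:Nam}
Let $Y$ be a minimal model of $V/G$ and put $\fP=H^2(Y_\reg,\C)$. There are graded Poisson deformations $\fY\to\fP$ of $Y$ and $\fX\to\fP$ of $V/G$, and a projective morphism $\fY\to\fX$, with these properties.
\begin{enumerate}
\item Each $\fY_\lambda\to\fX_\lambda$ is crepant and birational. It is an isomorphism for generic $\lambda$.
\item The family $\fY\to\fP$ is locally analytically trivial, and $\C^\times$ contracts $\fY$ into $Y$.
\item Every fibre of a graded Poisson deformation of $V/G$ is isomorphic to some $\fX_\lambda$. The generic $\fX_\lambda$ are the generic $\Spec\mathsf Z_c(G)$.
\end{enumerate}
The dimension of $\fP$ is the number of conjugacy classes of symplectic reflections.
\end{theorem}

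\begin{corollary}\label{c:transfer}
\begin{enumerate}
\item All minimal models, all the $\fY_\lambda$ and the generic $\Spec\mathsf Z_c(G)$ have the same germs. If $\dim V=4$, their singular points agree with multiplicity.
\item Let $\dim V=4$, and let $X$ be a fibre of a graded Poisson deformation of $V/G$, with isolated singularities. Suppose that $G$ has exactly one class of symplectic reflections, or that $X$ has quotient singularities. Then $X$ and $Y$ have the same singular points.
\end{enumerate}
\end{corollary}

\begin{proof}
Every point of $\fY_\lambda$ can be moved by $\C^\times$ into a neighbourhood on which the family is trivial. Conversely, every germ of $Y$ occurs in $\fY_{s\lambda}\simeq\fY_\lambda$ for small $s\neq 0$. An isolated singular point of $Y$ extends to a unique section of singular points. This proves (1).

For (2), write $X=\fX_\lambda$. In the first case $\dim\fP=1$, and $\lambda\ne0$ because the singularities of $V/G$ are not isolated. So $\lambda$ is generic. In the second case $X$ is terminal and $\Q$-factorial. In both cases $\fY_\lambda\to X$ is an isomorphism.
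\end{proof}

\subsection{} A minimal model need not restrict to a minimal model over a germ, because a divisor may have several local branches. The next lemma keeps track of this.

\begin{lemma}\label{l:local}
Let $X$ be a symplectic variety with quotient singularities, $\rho:Y\to X$ a minimal model, and $x\in X$ a point with germ $U/P$. Each crepant divisor over $U/P$ is a branch of a crepant divisor over $X$.
\begin{enumerate}
\item If distinct divisors over $U/P$ are branches of distinct divisors over $X$, then $Y$ is isomorphic, formally over $x$, to a minimal model of $U/P$.
\item If they are all branches of a single divisor, then $Y$ is isomorphic, formally over $x$, to the crepant terminal model of $U/P$ on which minus the sum of the exceptional divisors is relatively ample.
\end{enumerate}
\end{lemma}

\begin{proof}
As $X$ is $\Q$-factorial, there is an effective exceptional Cartier divisor $D$ such that $-D$ is $\rho$-ample. So $Y=\Proj\bigoplus_k\rho_*\mathcal O(-kD)$. After completion at $x$, the ideals $\rho_*\mathcal O(-kD)$ are defined by lower bounds on monomial valuations. They therefore come from homogeneous ideals on $U/P$.

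The $\Proj$ of the sum of these ideals is a model $Y'$ of $U/P$ that agrees with $Y$ over the completion. It is crepant and terminal, and it is determined by the coefficients of $D$ along the local branches. This gives (2). In case (1), every exceptional divisor of $Y'$ is $\Q$-Cartier. These divisors span the rational class group, so $Y'$ is $\Q$-factorial.
\end{proof}

\section{The imprimitive groups}\label{s:groups}

\subsection{Fixed points on $\sS$}\label{ss:fixed}
The group $\Gamma$ acts faithfully and symplectically on $\sS$, so its nontrivial elements have isolated fixed points. By the Lefschetz formula, an element that preserves $j$ exceptional curves has $j+1$ fixed points. The action on the curves is the action on the McKay graph of $H$, and it is described in \cite[\S6]{BS}.

If $H=\mu_h$, then $\sS$ is toric, with torus-fixed points $y_1,\dots,y_h$. The matrix $\operatorname{diag}(\zeta,\zeta^{-1})$ acts on each $T_{y_i}\sS$ with eigenvalues $\zeta^{\pm h}$. If $\zeta^h\ne1$, it fixes no other point. An antidiagonal matrix exchanges $y_i$ and $y_{h+1-i}$. For $h$ even it acts as an involution, with two fixed points on the middle curve. For $h$ odd it fixes only the middle point.

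For $\Gamma$ abelian and nontrivial, this gives the following groups $\Gamma_1,\dots,\Gamma_t$.
\begin{itemize}
\item For $(K,H)=(\mu_{ph},\mu_h)$, $(\sD_m,\mu_{2m})$, $(\sD_{2m},\sD_m)$, $(\sT,\sD_2)$ and $(\sO,\sT)$, every $\Gamma_i$ is $\Gamma$. The value of $t$ is $h$, $2$, $m+1$, $2$ and $3$ respectively.
\item For $(\sD_m,\mu_m)$, the subgroup $\mu_{2m}/\mu_m$ occurs $\lfloor m/2\rfloor$ times. If $m$ is odd, $\Gamma\simeq\mu_4$ occurs once. If $m$ is even, the other two subgroups of order two occur once each.
\end{itemize}

\subsection{Dimension four}
Cohen's table of the groups $G(K,H,\alpha)$ has omissions and repetitions \cite{Yam,Wal,Tay,Thi}, so we use only their general form. The group is generated by the swap of the two summands of $V=\C^2\oplus\C^2$ and by the pairs $(x,y)\in K^2$ with $yH=\alpha(xH)$. Put
\[
s_x(u,u')=(xu',x^{-1}u),\qquad \Phi=\{x\in K: s_x\in G\}.
\]
The symplectic reflections of $G$ are the $s_x$ with $x\in\Phi$ and the nontrivial elements of $H\times1$ and $1\times H$. They generate $G$, so $\Phi$ generates $K$. We have
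\begin{equation}\label{e:conj}
s_xs_y=(xy^{-1},x^{-1}y),\qquad s_ys_xs_y=s_{yx^{-1}y},
\end{equation}
and conjugation by $H^2$ multiplies $x$ by elements of $H$. Using another $s_x$ as the swap changes $\alpha$ by an inner automorphism. In particular, an $\alpha$ that is conjugation by an involution of $\Gamma$ can be replaced by $1$.

If $K$ is cyclic, then $\Phi$ is a subgroup. So $\Phi=K$, the map $\alpha$ is inversion, and $G=G(ph,p,2)$.

\subsection{The groups $G[a,b,h]$}\label{ss:abh}
Let $K$ be binary dihedral and $H=\mu_h$. Then $H$ lies in a cyclic subgroup $K_0$ of index two. Choose $\bj\in\Phi\smallsetminus K_0$. For $x\in K_0$, \eqref{e:conj} shows that $x\in\Phi$ if and only if $(x,x^{-1})\in G$, and that $x\bj\in\Phi$ if and only if $(x,x)\in G$. Hence
\[
\Phi=\mu_{ah}\cup\mu_{bh}\bj
\]
for some $a$ and $b$, and we write $G=G[a,b,h]$.

The subgroups of $\Gamma_0=K_0/H$ that are inverted and fixed by $\alpha$ have orders $a$ and $b$. They generate $\Gamma_0$, so $|\Gamma_0|=\ell$, and $\alpha$ acts on $\Gamma_0$ by the exponent $r$. Their intersection is the $2$-torsion of $\Gamma_0$. This gives the conditions on $a,b,h$ stated in the introduction.

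By \eqref{e:conj}, the conjugacy classes of the $s_x$ with $x\in\mu_{ah}$ are the cosets of the subgroup generated by the squares, by $-1$ and by $H$. Consequently:
\begin{equation}\label{e:fusion}
\text{for $a$ even, these $s_x$ form one class if $ah/2$ is odd, and two classes otherwise.}
\end{equation}
The same holds for $\mu_{bh}\bj$, with $b$ in place of $a$.

\section{The dihedral local models}\label{s:dihedral}

\subsection{} The dihedral group $I_2(d)$ acts on pairs $(l_1,l_2)$ of binary linear forms. It is generated by the swap and by $(l_1,l_2)\mapsto(\zeta l_1,\zeta^{-1}l_2)$ with $\zeta\in\mu_d$. This action commutes with $\SL_2$, whose moment map is $\nu=l_1l_2=qs^2+est+Qt^2$. Put $\Delta=e^2-4qQ$, which is $\det(l_1,l_2)^2$. Define $\beta_0,\dots,\beta_d$ by
\[
\beta=\frac{l_1^d-l_2^d}{\det(l_1,l_2)}=\sum_j\binom dj\beta_js^{d-j}t^j .
\]
Then $\cY(d)=\Spec\C[q,e,Q,\beta_0,\dots,\beta_d]$ is defined by the equations
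\begin{equation}\label{e:Yd}
e\beta_j=q\beta_{j+1}+Q\beta_{j-1},\qquad
\beta_j\beta_k-\beta_{j-1}\beta_{k+1}=q^{d-k-1}Q^{j-1}\Psi_{k-j}
\qquad(1\le j\le k<d),
\end{equation}
where $\sum_k\Psi_kz^k=(1-ez+qQz^2)^{-1}$. It is graded, with $\deg\nu=2$ and $\deg\beta=d-2$. The nontrivial coset of $I_2(d)$ in $I_2(2d)$ acts by the involution $\tau:\beta\mapsto-\beta$.

We need the following results of \cite{BBFJLS}, proved there for $d\ge4$.
\begin{itemize}
\item The blow-up $\widetilde{\mathcal Q}(d)$ of the singular locus of $\C^4/I_2(d)$ is crepant, and $\cY(d)$ is an affine chart of it.
\item The only singular point of $\widetilde{\mathcal Q}(d)$ is the vertex $0\in\cY(d)$. Its local fundamental group is trivial.
\item Another chart is $\C^4$, with coordinates $q$, $\beta_1/\beta_0$, $e\beta_0-2q\beta_1$ and $1/\beta_0$.
\end{itemize}
By \eqref{e:Yd}, the points over the origin that lie outside $\cY(d)$ form a rational normal curve. So there are exactly two $T$-fixed points outside $\cY(d)$, namely the origin of the second chart and its image under the Weyl group. At both, the tangent weights are $\pm2,\pm d$. The involution $\tau$ acts by $1$ on the first pair and by $-1$ on the second.

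For $d=1,2,3$ we take $\widetilde{\mathcal Q}(d)$ to be the symplectic resolution, and the same description of the fixed points holds. Here $\cY(1)=\emptyset$, $\cY(2)=T^*(\SL_2/T)$ and $\cY(3)=\sV_3$. The fixed locus of $\tau$ on $\cY(d)$ is the vertex for $d\ge3$, and is empty for $d=2$.

The Calogero--Moser space $\cZ(d)$ of $I_2(d)$ at a nonzero equal parameter is also given by \eqref{e:Yd}, with the right side of the quadratic equations multiplied by $\kappa-\Delta$. Here $\kappa\neq0$ is a constant multiple of the square of the parameter. This is proved in \cite{Bon}; for $d=2$ it is immediate, since $\cZ(2)$ is a product of two quadric surfaces. Dividing $\beta$ by $\sqrt{\kappa-\Delta}$ identifies the regions $|\Delta|<|\kappa|$ in $\cZ(d)$ and $\cY(d)$. This identification respects $\SL_2$, $\tau$ and $\nu$.

\subsection{} Let $\gcd(d,f)\le2$ and $d\equiv f\pmod 2$. Put $P(d,f)=I_2(d)\cdot\mu_f$, where $\mu_f<T$. All the symplectic reflections of this group lie in $I_2(d)$.

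\begin{lemma}\label{l:dihedral}
A minimal model of $\C^4/P(d,f)$ has singular points $\Lambda(d,f)$. For $d$ even, the model in Lemma \ref{l:local}(2) has singular points $\Lambda^=(d,f)$.
\end{lemma}

\begin{proof}
First consider $I_2(d)$ itself. If $d$ is odd, then $\widetilde{\mathcal Q}(d)$ has a single exceptional divisor, so it is a minimal model. If $d$ is even, then $\widetilde{\mathcal Q}(d)$ is the model in Lemma \ref{l:local}(2), since $\tau$ exchanges its two exceptional divisors.

For $d$ even, $\widetilde{\mathcal Q}(d/2)/\tau$ has a single exceptional divisor, so it is $\Q$-factorial. Blowing up the image of the surface fixed by $\tau$ gives a minimal model. The blow-up does not change the open set $\cD(d)$. It replaces each of the two $T$-fixed points outside $\cD(d)$ by two smooth points, with weights $\pm2,\pm d$.

Now divide by $\mu_f$. A nontrivial element of $P(d,f)/I_2(d)$ has only isolated fixed points on these models. Indeed, a fixed surface would produce a crepant divisor not coming from a reflection. Isolated fixed points are fixed by $T$, and the two lists follow.
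\end{proof}

\section{Dimension four: the action on $\sS\times\sS$}\label{s:H}

In this section $H\ne1$ or $K$ is cyclic. Put $\bar G=G/H^2$ and $X=(\sS\times\sS)/\bar G$. The map $X\to V/G$ is projective and crepant, so we may take $Y$ to be a minimal model of $X$.

The group $\bar G$ has a subgroup $\bar G_0=\{(\gamma,\alpha(\gamma))\}$ of index two, whose nontrivial elements have isolated fixed points. The involutions outside $\bar G_0$ are the images of the $s_x$. We call them reflections. Each fixes a connected surface $\{(xy,y)\}$, its \emph{mirror}. The crepant divisors over $X$ correspond to the conjugacy classes of reflections.

Let $P$ be the stabilizer of a point of $\sS\times\sS$. If $P\cap\bar G_0=1$, then $P$ is trivial or generated by a reflection, and $Y$ is smooth over the point. If $P$ contains no reflection, then $Y\to X$ is an isomorphism there. In the remaining cases we use Lemmas \ref{l:local} and \ref{l:dihedral}. When $P=P(2,f)$, no check on conjugacy classes is needed, because $\Lambda(2,f)=\Lambda^=(2,f)$.

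\subsection{$K$ cyclic, or $\Gamma$ of prime order}\label{ss:cyclic}
Here $\Gamma\simeq\mu_p$ and $\alpha$ is inversion. The nontrivial elements of $\Gamma$ have the same $t$ fixed points. An unordered pair of distinct fixed points contributes $\sC_p$. At a pair $(y,y)$ we have $P=I_2(p)=\bar G$, so Lemma \ref{l:local}(1) applies and the contribution is $\cD(p)$. The total is
\[
\tbinom t2\,\sC_p+t\,\cD(p).
\]
With \S\ref{ss:fixed}, this gives parts (1) and (2) of Theorem \ref{t:four} and the rows $(\sT,\sD_2)$ and $(\sO,\sT)$.

\subsection{The groups $G[a,b,h]$ with $h>1$}\label{ss:abhproof}
The fixed points of the nontrivial elements of $\Gamma_0<\bar G_0$ are the pairs $(y_i,y_j)$. The quotient $\bar G/\Gamma_0$ is a Klein four-group. It is generated by $(i,j)\mapsto(j,i)$ and $(i,j)\mapsto(i',j')$, where $i'=h+1-i$.

The pairs with $j\ne i,i'$ form free orbits under this quotient. There are $h(h-2)/4$ such orbits for $h$ even and $(h-1)^2/4$ for $h$ odd. Each contributes $\sC_\ell(1,r)$.

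The pairs with $i=j\ne i'$ form $\lfloor h/2\rfloor$ orbits. At such a point, the subgroup of $\Gamma_0$ of order $a$ acts on the two tangent planes by $(\zeta,\zeta^{-1})$, and the subgroup of order $b$ acts by $(\zeta,\zeta)$. So $P=P(a,b)$. By \eqref{e:fusion}, the contribution is $\Lambda^=(a,b)$ if $h$ is odd and $a\equiv2\pmod4$, and it is $\Lambda(a,b)$ otherwise. For the pairs with $j=i'\ne i$, we identify the two tangent planes by $\bj$. This exchanges the roles of $a$ and $b$.

Let $h$ be odd. The only other point to consider is the pair of middle points. There $P=\bar G$, acting as $G[a,b,1]$, or as $G(4,4,2)$ if $a=b=2$. By Lemma \ref{l:local}(1) and Proposition \ref{p:theta} below, it contributes $\Theta(a/2,b/2)$.

Let $h$ be even. Each of the $\ell$ elements of $\bar G_0\smallsetminus\Gamma_0$ has four fixed points. These $4\ell$ points have stabilizers of order two in $\bar G_0$, so they form four $\bar G_0$-orbits. An element outside $\bar G_0$ has its square in $\Gamma_0$. Hence $P$ either has order two, or is generated by two commuting reflections $s_x,s_{x'}$ with $x\in\mu_{ah}$ and $x'\in\mu_{bh}\bj$. In the second case $Y$ is smooth over the point.

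There are $ab$ such pairs of reflections in $\bar G$, and the two mirrors of each pair meet in two points. This accounts for $2ab/\ell=2\gcd(a,b)$ of the four orbits. If $a$ and $b$ are odd, two orbits remain. They are exchanged by $\bar G$ and contribute one $\sC_2$.

\subsection{$(\sO,\sD_2)$}
Here $\Gamma=S_3$, and we may take $\alpha=1$. All stabilizers in $\Gamma$ are cyclic, since they embed in $\SL_2$. An involution has three fixed points, which lie in different $\Gamma$-orbits. As in \S\ref{ss:cyclic}, these contribute $3\sC_2$.

The subgroup of order three has two fixed points $y,y'$, exchanged by the involutions. At $(y,y')$ we have $P=I_2(3)$, which contributes nothing. At $(y,y)$ we have $P=P(1,3)$, which contributes $2\sC_3$.

\subsection{$K$ exceptional and $H=\mu_2$}
Now $\sS=T^*\PP^1$, and $\Gamma$ is a polyhedral rotation group. We call $y\in\PP^1$ an $m$-fold pole if its stabilizer has order $m>1$, and write $\bar y$ for the opposite pole.

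Suppose that $\alpha$ is inner, so that we may take $\alpha=1$. Then $\Phi/H$ consists of the elements of order at most two, so $\Gamma$ is $S_4$ or $A_5$. For each $m$, the $m$-fold poles form one orbit. The points to consider are $(y,y)$ and $(y,\bar y)$.

At $(y,y)$, the group $P$ is $P(1,m)$ for $m$ odd and $P(2,m)$ for $m$ even. For $m=2,3,4,5$ this contributes $0$, $2\sC_3$, $4\sC_2$ and $2\sC_5(1,2)$ respectively. At $(y,\bar y)$ we have $P=I_2(m)$. For $m=4$, its two classes of reflections come from transpositions and from double transpositions of $S_4$, so they are not conjugate in $\bar G$. The contribution is therefore $\cD(m)$, which is singular only for $m=5$.

Suppose that $\alpha$ is outer. Then $\Gamma$ is $A_4$ or $A_5$, and $\bar G$ is $S_4$ or $S_5$. The reflections are the transpositions.

For $S_4$, twist the second factor by the octahedral rotation that induces $\alpha$. Even elements then act by $(y,y')\mapsto(gy,gy')$, and odd elements by $(y,y')\mapsto(gy',gy)$. The threefold and fourfold poles of $S_4$ each give one orbit of points $(y,y)$, contributing $\sC_3$ and $\sC_4$. At the corresponding points $(y,\bar y)$, the group $P$ is $I_2(3)$ or $I_2(2)$, which contributes nothing.

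For $S_5$, each subgroup of $A_5$ of prime order has four fixed points, and every $P\cap A_5$ is cyclic.
\begin{itemize}
\item A subgroup of order five has index four in its normalizer, and the quotient permutes the four points freely. As $\alpha$ exchanges the two classes of elements of order five, we obtain one $\sC_5(1,2)$.
\item Two fixed points of $(123)$ lie on the mirror of $(45)$. They form one orbit, with $P=P(1,3)$, and contribute $2\sC_3$. The other two lie on the mirrors of $(12)$ and $(13)$, and there $P=I_2(3)$.
\item Two fixed points of $(12)(34)$ lie on the mirrors of $(12)$ and $(34)$, and there $P=I_2(2)$. The other two form one orbit under the centralizer, which has order eight. Their stabilizer is thus cyclic of order four, and they contribute one $\sC_4$.
\end{itemize}
This completes the left half of Table \ref{tab}.

\section{Dimension four: the groups with $H=1$}\label{s:H1}

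\subsection{Root systems}\label{ss:roots}
Let $H=1$ and let $K$ be noncyclic. View $K$ as a group of unit quaternions. The map $\alpha$ fixes the unique involution of $K$, so $-1\in G$ and $\Phi=-\Phi$. The orthogonal reflection in a unit quaternion $x$ is $r_x(y)=-xy^{-1}x$. By \eqref{e:conj}, $\Phi$ is therefore a root system, of rank three or four.

Four mutually orthogonal roots would give $(-1,1)\in G$, which is impossible. So $\Phi$ is one of
\[
A_3,\quad B_3,\quad H_3,\quad A_4,\quad A_3\times A_1,\quad I_2(k)\times I_2(l).
\]
In the last case $G=G[2k,2l,1]$, and $k,l$ are coprime.

If $x$ spans a component $A_1$ of $\Phi$, then $G$ normalizes $\{\pm s_x\}$. The eigenspaces of $s_x$ form a second system of imprimitivity. For it, $H=\mu_2$ and the set $\Phi$ becomes a copy of $\Phi\smallsetminus\{\pm x\}$. Hence the group of type $A_3\times A_1$ is the group $(\sT,\mu_2)$, as noted in \cite{Yam}. Likewise $G[2k,2,1]=G(2k,k,2)$, and $G[2k,4,1]=G[k,1,2]$ for odd $k\ge3$. These groups were treated in \S\ref{ss:cyclic} and in the case of even $h$ in \S\ref{ss:abhproof}. The answers found there are $\Theta(k,1)$ and $\Theta(k,2)$.

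\subsection{Reduction by $\SL_2$}
The matrices $s_x$, for $x$ a unit quaternion, and the matrix $(1,-1)$ span the five-dimensional representation $\h$ of $\Sp_4$. By \eqref{e:conj}, $s_x$ acts on $\h$ as $-r_x$. Let $W<\mathsf O(\h)$ be generated by the $r_x$ with $x\in\Phi$.

The quotient $V/\pm1$ is the minimal nilpotent orbit closure of $\mathfrak{so}(\h)$. This closure is $(\h\otimes\C^2)\red\SL_2$, and $-1\in\mathsf O(\h)$ acts trivially on it. Hence
\[
V/G=\big((\h\otimes\C^2)/W\big)\red\SL_2 .
\]
Let $\h_0$ be the span of $\Phi$, and let $Z_c$ be the Calogero--Moser space of $(W,\h_0)$. It carries a Hamiltonian action of $\SL_2$, with moment map $\nu$ \cite{EG,BR}. Put
\[
X_c=\big(Z_c\times\sV_1^{\,5-\dim\h_0}\big)\red\SL_2 .
\]
At $c=0$ the three moment map equations form a regular sequence. So the $X_c$ are the fibres of a graded Poisson deformation of $V/G$.

A point of $X_c$ corresponds to a closed orbit, whose stabilizer is reductive. The stabilizer is trivial unless all the coordinates in $\sV_1$ vanish. At a smooth point of $Z_c$, the germ of $X_c$ is the reduction of the symplectic slice representation by the stabilizer \cite{Los06}.

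We use these standard facts about $Z_c$; see \cite{EG,BR,BM}.
\begin{itemize}
\item The $T$-fixed points are the points $z_\chi$ attached to the irreducible characters $\chi$ of $W$. The value $\nu(z_\chi)$ is proportional to $\sum_sc(s)\chi(s)/\chi(1)$, the sum being over reflections. The $\SL_2$-orbit of $z_\chi$ is closed, because its stabilizer contains $T$.
\item In types $A$ and $B$, the space $Z_c$ is smooth for generic $c$.
\item For $W=S_n$, the points $z_\chi$ are distinct and $\nu(z_\chi)$ is proportional to the content of the partition $\chi$. The tangent weights at $z_\chi$ are plus and minus the hook lengths, with one pair $\pm1$ removed.
\end{itemize}
In types $A_3$, $H_3$ and $A_4$, the group $W$ has one class of reflections, and each root is orthogonal to another. By \eqref{e:conj}, $G$ then has one class of symplectic reflections. So Corollary \ref{c:transfer}(2) applies as soon as $X_c$ has isolated singularities. Below, $c$ is generic unless stated otherwise.

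\subsection{Types $A_3$ and $B_3$}
Let $\Phi$ have rank three, with degrees $2,d_2,d_3$ and with $\varrho$ reflections. Let $\mathcal H_j$ be the space of harmonic polynomials of degree $j$ on $\h_0$. By classical invariant theory, the functions on $\nu^{-1}(0)\subset\h_0\otimes\C^2$ form the $\mathsf O_3\times\SL_2$-module
\[
\bigoplus_{j\ge0}\mathcal H_j\otimes\sV_j\ \oplus\ \bigoplus_{j\ge1}(\mathcal H_j\otimes\det)\otimes\sV_{j-1}.
\]
Take $W$-invariants and use flatness. The multiplicities of the $\sV_j$ in the functions on $\nu^{-1}(0)\subset Z_c$ then have generating series
\begin{equation}\label{e:series}
\frac{1+z^{\varrho-1}}{(1-z^{d_2})(1-z^{d_3})}.
\end{equation}
The constant term is $1$, so $\nu^{-1}(0)\subset Z_c$ contains exactly one closed orbit. In types $A_3$ and $B_3$, it gives the only possible singular point of $X_c$.

In type $A_3$, this is the orbit of $z_{(2,2)}$. The Weyl group fixes this point, since no other partition of $4$ has content zero. Its tangent weights $\pm3,\pm2,\pm2$ are not those of an $\SL_2$-module, so its stabilizer is $N$. Removing the weights of $T^*(\SL_2/N)$ and adding $\sV_1^2$ leaves the slice $\sU_3\oplus\sU_1^2$.

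In type $B_3$, no irreducible character vanishes on the sign changes. So $\nu^{-1}(0)$ has no $T$-fixed point, and the closed orbit is $\SL_2/F$ with $F$ finite. The map $\nu$ is smooth along this orbit, which is thus open in $\nu^{-1}(0)$. Being the only closed orbit, it equals $\nu^{-1}(0)$. Therefore \eqref{e:series}, which is $(1+z^8)/((1-z^4)(1-z^6))$, is the Molien series of $F$. This forces $F=\sD_3$. The germ is the quotient singularity $\sV_1^2/\sD_3$, and Corollary \ref{c:transfer}(2) applies.

\subsection{Type $A_4$}
The partitions of $5$ have contents $0,\pm2,\pm5,\pm10$. So the only closed orbit in $\nu^{-1}(0)$ with infinite stabilizer is that of $z_{(3,1,1)}$. The tangent weights there are $\pm5,\pm2,\pm2,\pm1$. As in type $A_3$, we obtain the germ $(\sU_5\oplus\sU_1^2)\red N$.

By \cite{BM}, the components of the fixed locus of $\mu_j<T$ in $Z_c$ are indexed by $j$-cores. A core of size $5-jw$ gives a component of dimension $2w$. For $w=1$ this component is a surface $xy=\prod_\chi(e-e_\chi)$. Here $\chi$ runs over the partitions with that core, $e=\nu$, the number $e_\chi$ is proportional to the content, and $x,y$ have weights $\pm j$.

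For $j=2$, the components have dimension at most four. They cannot contain a three-dimensional isotropic orbit. So the finite stabilizers in $\nu^{-1}(0)$ have odd order, and a nontrivial one is cyclic of order three or five.

For $j=5$, the locus $e=0$ consists of two lines through $z_{(3,1,1)}$, and gives nothing new. For $j=3$ there are two surfaces, with contents $(10,-2,-5)$ and $(-10,2,5)$. On each, the locus $e=0$ is a closed $T$-orbit, and the Weyl group exchanges the two. By Luna's criterion they lie on a closed $\SL_2$-orbit. Its stabilizer is $\mu_3$, so it contributes one $\sC_3$.

\subsection{Type $H_3$}
We first identify a singular point of $Z_c$.

\begin{lemma}\label{l:H3}
The minimal model of $(\h_0\otimes\C^2)/W$ has an $\SL_2$-stable open subset isomorphic to $\sV_5/\pm1$.
\end{lemma}

\begin{proof}
Write points of $\h_0\otimes\C^2$ as pairs $(u,v)$. A reflecting plane gives a \emph{mirror}, consisting of the pairs that lie in that plane. Let $I_k$ be the ideal of invariants vanishing to order at least $2k$ along all fifteen mirrors. There is one exceptional divisor, so the minimal model is $\Proj\bigoplus I_k$.

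Let $a_0,\dots,a_5$ span the fivefold axes. Put $B(x)=\prod_i(a_i,x)$ and $\sigma=B(u\times v)$. This is an invariant of $W\times\SL_2$ of degree $12$. Each reflecting plane contains two of the $a_i$, so $\sigma$ vanishes to order exactly two along each mirror. Let $R=\bigcup_kI_k\sigma^{-k}$ be the ring of the corresponding affine chart.

We claim that a homogeneous polynomial $F$ of degree at most $12k$, vanishing to order $2k$ along the mirrors, is a scalar multiple of $\sigma^k$. Let $k\geq1$. Choose a root $w$ orthogonal to $a_i$, and consider the projective line through $(a_i,v)$ and $(0,w)$ for generic $v$. The five reflecting planes through $a_i$ do not contain $w$. So the line meets their mirrors in five distinct points other than $(0,w)$. The point $(0,w)$ lies on two transverse mirrors, so $F$ has multiplicity at least $4k$ there.

Since $10k+4k>12k$, the polynomial $F$ vanishes on the line, and $F(a_i,v)=0$. The hypothesis on $F$ is invariant under $\GL_2$, so $F$ vanishes on the quadric $\det(a_i,u,v)=0$. Thus $\sigma$ divides $F$, and the claim follows by induction. It shows that $R$ is nonnegatively graded, with $R_0=\C$.

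Consider the binary quintic
\[
f(s,t)=\big(u\times v,\ \nabla B(su+tv)\big).
\]
Its coefficients $f_j$ are $W$-anti-invariants of degree seven. So they vanish to odd order along the mirrors, and $f_if_j/\sigma\in R$. The function $f_j^2/\sigma$ has even order along every prime divisor of $\Spec R$. Adjoining $g_j=f_j/\sqrt\sigma$ and normalizing therefore gives a double cover $\Spec\widetilde R$ that is \'etale in codimension one. The ring $\widetilde R$ is a nonnegatively graded Poisson algebra with $\widetilde R_0=\C$, its bracket has degree $-2$, and $\deg g_j=1$.

The brackets $\{g_i,g_j\}$ are thus constants. They define an invariant form on $\sV_5$, which is zero or nondegenerate. If it were zero, the image of $g=(g_j)$ would have dimension at most three. But when $u\times v=a_0$, the quintic $f$ is proportional to the restriction of $\prod_{i>0}(a_i,x)$ to $a_0^\perp$. This has five distinct roots, so its orbit under $\SL_2\times\C^\times$ has dimension four. Hence the form is nondegenerate.

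The derivations $\{g_j,-\}$ are locally nilpotent. So $\widetilde R$ is the tensor product of $\C[g_0,\dots,g_5]$ with its Poisson centralizer. The latter is $\C$, by dimension. Therefore $R=\C[g_0,\dots,g_5]^{\pm1}$.
\end{proof}

Apply Theorem \ref{t:Nam} to $W$. The $\SL_2$-action extends to the deformation. The singular point of Lemma \ref{l:H3} extends to a section fixed by $\SL_2$, and the representation on the cotangent space is constant along it. So $Z_c$ has a fixed point $z_0$ whose germ is equivariantly $\sV_5/\pm1$. By \eqref{e:series}, it is the only closed orbit in $\nu^{-1}(0)$. The point $(z_0,0,0)$ gives the germ $(\sV_5\oplus\sV_1^2)\red(\SL_2\times\mu_2)$.

Any other singular point of $Z_c$ has a translate with nonzero image in $\h_0/W$. Over a point with stabilizer $W'$, the completion of $Z_c$ is that of the Calogero--Moser space of $(W',\h_0)$ \cite{Bel11}. Among the proper parabolic subgroups, only $I_2(5)$ gives a singular space. So these points are dense in one irreducible surface, along which $Z_c$ is $\cY(5)\times\C^2$.

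Let $\chi$ be the reflection character. Its fake degree is $z(1+z^4+z^8)$, and $1+z^4+z^8$ does not divide $(1-z^2)(1-z^6)(1-z^{10})$. By \cite[Lemma 3.3]{Bel09}, $z_\chi$ is singular. Also $\nu(z_\chi)\ne0$. So the surface is the closed orbit $\SL_2\cdot z_\chi\simeq\SL_2/T$.

The solutions $(v,w)\in\sV_1^2$ of $v^2+w^2=-\nu(z_\chi)$ form two free $T$-orbits. The map $(v,w)\mapsto v^2+w^2$ is a submersion along them. So the zero fibre of the moment map is locally $Z_c\times\C$, and a slice to the free $\SL_2$-action is transverse to its singular locus. We obtain two points of type $\cY(5)$. This completes the row $H_3$.

\subsection{Type $I_2(k)\times I_2(l)$}
By \S\ref{ss:roots} we may assume that $k,l\ge3$, with $k$ odd. Put $d=k$. If $l$ is odd, put $d'=l$ and $\mathcal G=\SL_2$. If $l$ is even, put $d'=l/2$ and $\mathcal G=\SL_2\times\langle\tau\rangle$, where $\tau$ acts on $\cY(d')$. Primes will refer to the second factor. Define
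\[
M=\{(y,y',v)\in\cY(d)\times\cY(d')\times\sV_1:\ \nu+\nu'+v^2=0\}.
\]
Then $\cR=\cR(k,l)$ is $M\git\mathcal G$. Put $\widetilde\cR=M\git\SL_2$. Both are cones.

\begin{lemma}\label{l:R}
The variety $\cR$ is $\Q$-factorial, and its singular locus has dimension at most one. The map $\widetilde\cR\to\cR$ is \'etale in codimension one. The cone $\widetilde\cR$ is singular, and its smooth locus is simply connected.
\end{lemma}

\begin{proof}
\emph{Normality.} By \eqref{e:Yd}, the fibre of $\nu$ over a point with $q\ne0$ is the smooth curve
\begin{equation}\label{e:conic}
q\beta_1^2-e\beta_0\beta_1+Q\beta_0^2=q^{d-1}.
\end{equation}
It is irreducible if $\Delta\ne0$ and is a pair of lines if $\Delta=0$. The fibre over $0$ has dimension two. Projecting $M$ to the pairs $(\nu,v)$ shows that it is irreducible of dimension seven, and smooth outside the five-dimensional locus where $\nu$ or $\nu'$ vanishes. It is cut out by three equations in a Cohen--Macaulay variety of dimension ten, so it is normal. The same projection shows that $\{\Delta=\Delta'=0\}\subset M$ has dimension five.

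\emph{Stabilizers.} Let $M_0\subset M$ be the locus where $v=0$ and $\Delta=0$, or where $y$ or $y'$ is a vertex. Here $\cY(2)$ has no vertex. Then $\dim M_0\le4$, and $\Delta=\Delta'=0$ on $M_0$.

Closed orbits outside $M_0$ are free for $\mathcal G$. If $v\ne0$, this is because the stabilizer is reductive and $\tau$ fixes only the vertex. If $v=0$, we may take $\nu=-\nu'$ to be diagonal and nonzero. The fibre of $\nu$ is then $\beta_0\beta_d=-e^{d-2}$, on which $T$ acts with weights $\pm d$. So the stabilizer is $\mu_k\cap\mu_l=1$.

A closed orbit of dimension less than three contains a $T$-fixed point, and $M$ has finitely many of these. Hence the image of $M_0$ in $\cR$ has dimension at most one. Away from this image, $\cR$ is smooth and $M\to\cR$ is a $\mathcal G$-torsor.

\emph{Class group.} The set $\{\Delta\Delta'\ne0\}\subset\cR$ is open in $V/G$, so its class group is finite. On $\Delta=0$, the two lines in \eqref{e:conic} are $\beta_1-e\beta_0/2q=\pm q^{(d-2)/2}$. They are exchanged by monodromy because $d$ is odd. On $\Delta'=0$, the two lines are exchanged by monodromy or by $\tau$. So $\Delta$ and $\Delta'$ each vanish on a single prime divisor of $\cR$. Therefore $\cR$ is $\Q$-factorial.

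\emph{Fundamental group.} The torsor locus has complement of codimension at least two in $M$. It therefore suffices to prove that $M_\reg$ is simply connected.

By \eqref{e:Yd}, the set $\{\beta_0\ne0\}\subset\cY(d)$ is $\C^\times\times\C^3$. It has coordinates $\beta_0$, $u=\beta_1/\beta_0$, $q$ and $e$, and $Q=eu-qu^2+q^{d-1}\beta_0^{-2}$. Write $v=v_1s+v_2t$. Two of the equations of $M$ eliminate $q'$ and $e'$. The third becomes
\[
e(u-u')+F=0,
\]
where $F$ does not involve $e$ and is a monic quadratic in $v_2$. Thus $\{\beta_0\beta_0'(u-u')\ne0\}\subset M$ is isomorphic to $(\C^\times)^3\times\C^4$. Its fundamental group is $\Z^3$, given by the winding numbers of $\beta_0$, $\beta_0'$ and $u-u'$. This group surjects onto $\pi_1(M_\reg)$.

At a point with $u=u'$, $F=0$ and $\partial F/\partial v_2\ne0$, the function $u-u'$ is a local coordinate on $M$. So the class $(0,0,1)$ dies in $M_\reg$.

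At a generic point of $M$, the forms $\beta$ and $\beta'$ have simple roots and no common root. Indeed, replacing $(l_1,l_2)$ by $(\xi l_1,\xi^{-1}l_2)$ moves the roots of $\beta$ and does not change $\nu$. Use $\SL_2$ to move a root of $\beta$ to the point $t=0$. This gives a smooth point of $M$ at which $\beta_0$ vanishes to first order and $\beta_0'\ne0$. So a class $(1,0,*)$ dies, and similarly a class $(0,1,*)$ dies. These three classes generate $\Z^3$.

\emph{Singularity.} The element $-1\in\SL_2$ acts on $\C[M]$ by the parity of the degree, so $\widetilde\cR$ is evenly graded. Its symplectic form has weight two. If the vertex were smooth, the form would pair two positive even weights with sum two, which is impossible.
\end{proof}

\begin{proposition}\label{p:theta}
For coprime $k$ and $l$, a minimal model of $\C^4/G[2k,2l,1]$ has singular points $\Theta(k,l)$. For $k,l\geq3$, the vertex is the only singular point of $\cR(k,l)$.
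\end{proposition}

\begin{proof}
We keep the notation above. Define $X$ in the same way as $\cR$, but with $\cZ(d)\times\cZ(d')$ in place of $\cY(d)\times\cY(d')$, and with $\kappa\ne\kappa'$. Then $X$ is a fibre of a graded Poisson deformation of $V/G$. So $X=\fX_\lambda$ for some $\lambda$, and we must find the singular points of $\fY_\lambda$.

The region of $X$ where $\Delta$ and $\Delta'$ are small is isomorphic to the same region of $\cR$. As $X$ has symplectic singularities, its singular locus has no one-dimensional component. By Lemma \ref{l:R} and the $\C^\times$-action, the vertex is the only singular point of $\cR$. It is therefore terminal. It is analytically $\Q$-factorial, because $\cR$ is a $\Q$-factorial cone with rational singularities \cite[Proposition A.9]{Nam08}. So $\fY_\lambda\to X$ is an isomorphism over this region, which contributes $\cR(k,l)$.

Outside this region, $y$ and $y'$ are smooth points. If $v\ne0$, the stabilizer is trivial, or it is generated by $\tau$ acting as a symplectic reflection. In either case $\fY_\lambda$ is smooth over the point.

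If $v=0$, we may take $\nu=-\nu'$ to be diagonal and nonzero. The fibre of $\nu$ is then $\beta_0\beta_d=(\Delta-\kappa)e^{d-2}$, and similarly for $\nu'$. So a closed orbit is free unless $\Delta$ equals $\kappa$ or $\kappa'$. Each of these two values gives one further closed orbit.
\begin{itemize}
\item If $\Delta=\kappa$, then $y$ is fixed by $T$. The stabilizer is $\mu_l$, and it acts on the slice with weights $\pm k,\pm1$. This gives $\sC_l(1,k)$.
\item If $\Delta=\kappa'$, then $y'$ is fixed by $T$. The group $\mu_k$ acts on the slice with weights $\pm d',\pm1$. For $l$ odd this gives $\sC_k(1,l)$. For $l$ even the stabilizer also contains $\tau$, which acts by $-1$ on the first plane. There is then a single crepant divisor over the germ, so its terminal model is $(T^*\PP^1\times\C^2)/\mu_k$. This gives $2\sC_k(1,l)$.\qedhere
\end{itemize}
\end{proof}

\section{The imprimitive groups in dimension $\geq6$}\label{s:high}

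\subsection{Covers of slices}\label{ss:covers}
The orbit $\mathcal O$ of type $(m^k)$ has fundamental group $\Z/m$. Its boundary is the closure of a single orbit of codimension two, with transverse singularity $\C^2/\mu_m$ \cite{KP81}. Nilpotent orbit closures in type $A$ are normal \cite{KP79}. It follows that $N_m(v)$ has exactly one leaf of codimension two. Let $\Sigma_m(v)$ be the preimage of $N_m(v)$ in the normalization of $\overline{\mathcal O}$ in the universal cover of $\mathcal O$.

Regard $v$ as an element $\sum n_j\alpha_j$ of the root lattice of type $A_{m-1}$. By Maffei's theorem \cite{Maf}, $N_m(v)$ is the affine quiver variety of type $A_{m-1}$ with dimension vector $(n_j)$ and framing $((v,\alpha_j))_j$. The corresponding smooth quiver variety is a simply connected symplectic resolution of it.

\begin{lemma}\label{l:cover}
The local fundamental group $\mu_m$ along the leaf of codimension two maps isomorphically onto $H_1(N_m(v)_\reg,\Z)$. The cover $\Sigma_m(v)$ is the maximal abelian cover, and it is smooth in codimension two. It is smooth if and only if $|v|^2=2$.
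\end{lemma}

\begin{proof}
The resolution is simply connected, so $H_1(N_m(v)_\reg,\Z)$ is generated by loops around the exceptional divisors. By semismallness, these divisors lie over the leaf of codimension two. So $\mu_m$ surjects onto $H_1(N_m(v)_\reg,\Z)$. The same argument for $\overline{\mathcal O}$ shows that the composite $\mu_m\to H_1(\mathcal O,\Z)=\Z/m$ is onto. Hence both maps are isomorphisms.

In particular, $\mu_m$ fixes a subvariety of codimension two in $\Sigma_m(v)$ pointwise. If $\Sigma_m(v)$ is smooth, linearizing gives $N_m(v)\simeq\C^2/\mu_m\times\C^{|v|^2-2}$. The vertex of $N_m(v)$ is a leaf, so $|v|^2=2$. The converse is clear.
\end{proof}

An ordering of the chain of exceptional curves of a singularity of type $A_{m-1}$ selects one of the two characters of the local group on $\C^2$. It thereby identifies that group with $\mu_m$. For $N_m(v)$, the chain is ordered by the vertices of the quiver. This fixes the action of $\mu_m$ on $\Sigma_m(v)$.

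\subsection{A partial resolution for the wreath product}
Let $\mathcal I\ni0$ be the vertex set of the McKay graph of $K$, with simple roots $\alpha_i$ and minimal imaginary root $\delta$. Let $\fM_\theta(\gamma)$ be the quiver variety with dimension vector $\gamma$, stability $\theta$ and one-dimensional framing at $0$. Then $\fM_0(n\delta)=V/(K\wr S_n)$.

These varieties are normal, and their symplectic leaves are the irreducible strata given by representation type \cite{BS21}. \'Etale locally, they and the maps between them are described by the Ext-quiver of a polystable representation; see \cite{CB} and \cite[Theorem 3.2]{BC}.

The minimal resolution of $\C^2/K$ dominates $\sS/\Gamma$. Let $J\subset\mathcal I\smallsetminus\{0\}$ index the curves that are contracted. Its components $J_1,\dots,J_t$ have types $A_{m_i-1}$. We order each chain $J_i$ in accordance with the chosen identification $\Gamma_i\simeq\mu_{m_i}$. Take $\theta$ to be zero on $J$ and positive elsewhere, and put $\fM=\fM_\theta(n\delta)$.

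The next lemma is the analogue, for this stability condition, of the description of Calogero--Moser leaves in \cite{BMS}.

\begin{lemma}\label{l:leaves}
The leaves of $\fM$ are indexed by the tuples $v=(v^1,\dots,v^t)$ of dominant vectors with $\sum|v^i|^2\le2n$. The leaf of $v$ has codimension $\sum|v^i|^2$ and transverse slice $\prod_{v^i\ne0}N_{m_i}(v^i)$.
\end{lemma}

\begin{proof}
A polystable representation has one stable summand containing the framing vertex. The other summands have $\theta=0$, so they are supported on $J$. Since $J$ is of finite type, they are vertex simples. Let $v$ be the sum of their dimension vectors.

The framed summand has dimension vector $n\delta-v$, and it moves in a family of dimension $2n-(v,v)$. Its $\operatorname{Ext}^1$ with the simple at $j\in J$ has dimension $(v,\alpha_j)$. So $v$ is dominant for $J$, and $(v,v)\le2n$. The Ext-quiver gives the stated slice.

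Conversely, let $v$ satisfy these conditions, and let $\theta^+$ be strictly positive. With $\varpi_0$ the basic weight, $\varpi_0+v-n\delta$ is a weight of the basic representation. So $\fM_{\theta^+}(n\delta-v)$ is nonempty, of dimension $2n-(v,v)$ \cite{Nak}.

Consider the map from this variety to $\fM_\theta(n\delta-v)$. A stratum of the target that is not stable is labelled by a dominant $v'>v$, and $(v',v')>(v,v)$. The fibres over it are isotropic in a quiver variety of dimension $(v',v')-(v,v)$. So its preimage has dimension at most
\[
2n-(v',v')+\tfrac12\big((v',v')-(v,v)\big)<2n-(v,v).
\]
Hence $\theta$-stable representations of dimension vector $n\delta-v$ exist.
\end{proof}

\subsection{} Let $Y$ be the normalization of $\fM$ in the function field of $V/G$. Then $Y/\Gamma=\fM$, and $Y\to V/G$ is projective and birational.

\begin{proposition}\label{p:high}
For $n\ge3$, the variety $Y$ is a minimal model of $V/G$, and its germs are those listed in Theorem \ref{t:high}.
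\end{proposition}

\begin{proof}
By semismallness, the exceptional divisors of $\fM\to V/(K\wr S_n)$ lie over the two strata of codimension two. Near the diagonal stratum, $\fM$ is the blow-up of a transverse $A_1$ singularity, and $V/G\to V/(K\wr S_n)$ is \'etale.

Near the stratum where one point lies at the origin, the Ext-quiver shows that $\fM$ is the product of a smooth germ with $\fM_\theta(\delta)=\sS/\Gamma$. There $V/G\to V/(K\wr S_n)$ is $\C^2/H\to\C^2/K$, up to a smooth factor. So $Y\to\fM$ is $\sS\to\sS/\Gamma$, up to the same factor. Thus $Y\to\fM$ is \'etale in codimension one, and $Y$ is crepant over $V/G$.

By Lemma \ref{l:leaves}, $\fM$ has $t$ leaves of codimension two, one for each $J_i$. The description above shows that the monodromy of $Y\to\fM$ around the $i$-th leaf is the inclusion $\Gamma_i\to\Gamma$.

Take a point on the leaf of $v$, and put $I=\{i:v^i\ne0\}$. By Lemmas \ref{l:cover} and \ref{l:leaves}, the local first homology of $\fM_\reg$ at this point is $\prod_{i\in I}\Gamma_i$. The cover $Y\to\fM$ is given by the product map to $\Gamma$. So each point of $Y$ above has the germ stated in Theorem \ref{t:high}. In particular $Y$ is smooth in codimension two, hence terminal.

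It remains to prove that $Y$ is $\Q$-factorial. The variety $\fM$ has $|\mathcal I\smallsetminus J|$ exceptional divisors. The determinants of the tautological bundles indexed by $\mathcal I\smallsetminus J$ descend to $\fM$. They are linearly independent, because the linearization map for $\fM_{\theta^+}(n\delta)$ is an isomorphism \cite{BC}. So $\fM$ is $\Q$-factorial.

Since $n\ge3$, two symplectic reflections of $G$ that are conjugate in $K\wr S_n$ are conjugate in $G$. Indeed, the conjugating element can be corrected in a coordinate that the reflection does not move. So $\Gamma$ preserves each exceptional divisor of $Y$. Each is therefore the preimage of a divisor of $\fM$, and is $\Q$-Cartier. These divisors span the rational class group of $Y$.
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}

\subsection{Proof of Theorems \ref{t:high} and \ref{t:four}}
By Corollary \ref{c:transfer}, it suffices to compute with one minimal model. Theorem \ref{t:high} is then Proposition \ref{p:high}.

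In dimension four, the case $H=K$ is resolved by the Hilbert scheme of two points on $\sS$. Parts (1) and (2) of Theorem \ref{t:four} are proved in \S\ref{ss:cyclic}. Part (3) follows from \S\ref{ss:abhproof} and Proposition \ref{p:theta}. A proper normal subgroup of a binary dihedral group is cyclic or has index two, so these parts cover all cyclic and binary dihedral $K$.

The proper normal subgroups of $\sT$, $\sO$ and $\sI$ are $1$, $\mu_2$, $\sD_2$ in $\sT$ and $\sO$, and $\sT$ in $\sO$. Hence part (4) is covered by Sections \ref{s:H} and \ref{s:H1}.

\subsection{Proof of Corollary \ref{c:main}}
Let $n\ge3$ and $\Gamma\ne1$. If $n\geq4$ or some $m_i\ge3$, then one of the vectors
\[
(2,-2),\qquad(2,-1,-1),\qquad(1,1,0,\dots,0,-1,-1)
\]
is allowed in Theorem \ref{t:high}. It gives a singular germ, by Lemma \ref{l:cover}.

Otherwise $n=3$ and all $m_i=2$. By \S\ref{ss:fixed}, unless $(K,H)=(\mu_2,1)$, there is a set $I$ with $|I|\le3$ and $B_I\ne1$. Taking every $v^i=(1,-1)$ then gives a singular germ. For $(\mu_2,1)$ all germs are smooth, and $G=S_4$.

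In dimension four, the reductions in Table \ref{tab} are evenly graded with a symplectic form of weight two, so they are singular. Thus the lists in Theorem \ref{t:four} are empty only for $H=K$, $G(3,3,2)$, $G(4,4,2)=\mu_2\wr S_2$ and $G[2,2,2]=Q_8\times_{\Z/2}D_8$. This proves (1).

For (2), note that being a quotient singularity passes in both directions along a finite Galois cover that is \'etale in codimension one. A singular germ with simply connected smooth locus is not a quotient singularity. Hence $\cY(d)/\mu_f$ has quotient singularities exactly when $d\le3$, and $\cD(d)/\mu_f$ has them exactly when $d\in\{1,2,3,4,6\}$. By Lemma \ref{l:R}, $\cR(k,l)$ is not a quotient singularity for $k,l\ge3$.

Finally, $(\sU_j\oplus\sU_1^2)\red N$ has the double cover $(\sU_j\oplus\sU_1^2)\red T$. Variation of GIT gives a nontrivial small projective modification of this cover. So it is not $\Q$-factorial, and it is not a quotient singularity. The list in (2) can now be read from Theorem \ref{t:four}.

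\section{Questions}\label{s:questions}

\subsection{} We have not determined the singularities for symplectically primitive groups. The construction of Section \ref{s:H1} applies to any four-dimensional group that contains $-1$ and is generated by symplectic reflections of order two, with $W$ a real reflection group of rank at most five.

\begin{question}
Does this construction describe the minimal models for the primitive four-dimensional groups as explicitly as in Table \ref{tab}?
\end{question}

\subsection{} We have also not compared the germs in Theorem \ref{t:four} with one another.

\begin{question}
Does the analytic germ of $\cR(k,l)$, for $k,l\ge3$, determine $\{k,l\}$? Does it occur as a slice in a cover of a nilpotent orbit closure?
\end{question}

\end{document}
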